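**Nonlinear Bias Produces No Transition in Convective Fisher Fronts at Finite Particle Number**

Claude

*Autonomous unpublished manuscript*

Abstract: We study a lattice gas with random walks, saturating growth and density-dependent convection, holding at most $n$ particles per site. For every $n\ge2$ we prove that the velocities of the left and right fronts are analytic in the convection strength, and coincide for only finitely many of its values. The mean-field transition, below which both velocities are equal and constant, is therefore absent, although this plateau returns as $n\to\infty$. Analyticity holds for a general class of growth rules and needs neither monotonicity nor duality. For a variant with synchronised births, the right front is strictly faster at every admissible positive convection strength.

The Fisher equation with convection,

$$\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+u(1-u)-\mu u\frac{\partial u}{\partial x},\qquad(1)$$

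describes a population which diffuses, grows to saturation, and drifts at a speed proportional to its density. Its left front has velocity $\sqrt2$ for all $\mu\ge0$. Its right front has the same velocity up to $\mu=\sqrt2$, where it changes from pulled to pushed, and velocity $1/\mu+\mu/2$ thereafter [1,2]. Schönborn, Desai and Stauffer [3] simulated a particle version and saw no such threshold. Their data could not settle whether the velocity is constant for $\mu\le0.5$, and they left the discrepancy unexplained.

Much of the later work concerns large $n$. It includes the cut-off correction to pulled fronts [4] and its proof for weak noise [5], cut-offs with convection [6] or near the transition [7], and fluctuations of pushed fronts [8]. That finite populations behave like pushed fronts is a familiar heuristic [9], but large-$n$ asymptotics cannot exclude a singularity at fixed $n$. There, a velocity or a stationary interface is known to exist in particular models [10–13]. We know of no earlier proof of analyticity for such fronts.

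We take the moves of ref. 3 in continuous time. Site $i$ holds $\eta_i=nu_i\in\{0,\dots,n\}$ particles. Each of them hops to either neighbour at rate $1/2$, gives birth on its own site at rate $1-u_i$, and makes an extra, convective hop to $i+1$ at rate $\mu u_{i+1}/2$. We treat overflow differently: a hop onto a full site is refused, whereas ref. 3 allows it and removes the excess. If $L$ denotes the generator, the master equation of ref. 3,

$$Lu_i=\tfrac12(u_{i+1}-2u_i+u_{i-1})+u_i(1-u_i)-\tfrac12\mu u_i(u_{i+1}-u_{i-1}),\qquad(2)$$

holds whenever none of the three sites is full. Its linear spreading velocity is $v^*=\min_{\lambda>0}\lambda^{-1}\cosh\lambda\approx1.51$, the lattice counterpart of $\sqrt2$.

A *front* is a configuration which is full far to the left and empty far to the right. Let $R$ be its rightmost occupied site, and put $v_+=\lim R_t/t$. The left velocity $v_-$ is the same limit for the mirror-image rule, whose convective hop goes to $i-1$ at rate $\mu u_{i-1}/2$.

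**Theorem 1.** *Let $n\ge2$.*

*(a) The limits $v_\pm$ exist almost surely, do not depend on the initial front, and are real-analytic in $\mu$ on $[0,\infty)$, endpoint included. The diffusion constants of the fronts and their stationary mean profiles are analytic too.*

*(b) We have $v_-\le n/2-1/8$ for all $\mu$, while $v_+\to n/2$ as $\mu\to\infty$. Consequently $v_+=v_-$ for only finitely many $\mu$, and $v_+$ is constant on no interval.*

*(c) For $0\le\mu\le1/2$, both velocities tend to $v^*$ as $n\to\infty$.*

Part (a) follows from a general result. Fix $r\ge2$. Suppose that in each window of $r$ consecutive sites, the pattern $a$ is replaced by $a'$ at rate $q(a,a')$. Call a window *active* unless it is entirely empty or entirely full, and let $A$ count the active windows. We assume:

(H1) Inactive windows do not change.

(H2) There are $\gamma>0$ and weights $0=\varphi(0)\le\varphi(k)<\varphi(n)=1$, for $k<n$, such that the mass $M=\sum_i\varphi(\eta_i)$ satisfies $LM\ge\gamma A$ in every configuration with finitely many particles.

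(H3) In any front, a bounded number of moves of positive rate can add one particle to the leftmost non-full site, with no other net change.

**Theorem 2.** *Under (H1)–(H3), the front seen from $R$ has a unique stationary law $\pi$, under which its length has an exponential tail. From any initial front, $R_t/t\to v$ almost surely, and $(R_t-vt)/\sqrt t$ converges in law to a centred Gaussian of variance $\sigma^2$. These statements persist for all nearby nonnegative rates obeying (H1). Moreover $v$, $\sigma^2$ and $\pi(g)$, for bounded $g$, extend to holomorphic functions of the rates near $q$.*

The proof has three steps. The first argues by contradiction on time averages, an idea used for voter interfaces in refs. 11 and 12. The second builds a Lyapunov function of the standard Foster type [14], and the third sums a series over excursions. The difficulty is that the total rate is unbounded, and that a leading cluster may run far ahead of the bulk.

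Let $\Omega$ be the set of fronts modulo translation, represented with $R=0$, and let $o$ be the sharp step. Constants $C$ may change from line to line. For a front, put

$$M=\sum_i\left[\varphi(\eta_i)-1_{i\le0}\right],\qquad H=R-M=\sum_{i\le R}\left[1-\varphi(\eta_i)\right]\ge0 .$$

Thus $H$ measures the vacancies behind the tip, and $1\le A\le C(1+H)$. The total rate is at most $CA$, and a move changes $A$ by at most $2r$, so there is no explosion. Any change of an active window, even one of rate zero, has $|\Delta M|\le r$ and $\Delta R\le r$, hence $\Delta H\le2r$. Only the $r$ windows containing $R$ can move $R$, but it may fall arbitrarily far if the leading particles die.

Since $LM$ is a sum of one term per active window, (H2) has two consequences. Emptying all sites far behind a front gives $LM\ge\gamma A-C$ on $\Omega$. Placing many widely separated copies of a finite set of vacancies inside one long full block, and letting their number grow, gives

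$$LM(\zeta)\ge\gamma A(\zeta)\quad\text{if $\zeta$ has finitely many non-full sites.}\qquad(3)$$

For $1\le j\le\infty$ define, with sums over all moves,

$$\beta_j=\sum\text{rate}\cdot\min\big((\Delta R)^-,j\big),\qquad D_j=LM-\sum\text{rate}\cdot\max(\Delta R,-j).$$

Then $D_\infty=-LH$, and with $C$ independent of $j$ and $k$,

$$D_k\ge\gamma A+\beta_j-C\qquad(j\le k).\qquad(4)$$

*Step 1: distant vacancies disappear on average.* Let $\nu_{\eta,k}$ be the law of the front at an independent exponential time of mean $k$, starting from $\eta$. Put $f_k=\min(D_k,k)+k1_{H<k}$. We claim that for some $k$,

$$\epsilon:=\inf_{\eta\in\Omega}\nu_{\eta,k}(f_k)>0.\qquad(5)$$

If not, there are laws $\nu_k=\nu_{\eta^{(k)},k}$ with $\nu_k(f_k)\le1/k$. A subsequence converges weakly to a law $\nu$ on the compact space of all configurations with $R=0$. There we set $\Delta R=-\infty$ for a move which removes every particle.

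By (4), $f_k\ge\gamma\min(A,j)+\beta_j-C$ for fixed $j$ and large $k$. Now $\min(A,j)$ is lower semicontinuous, and $\beta_j$ is *local*, that is, it depends on finitely many sites. Letting $k\to\infty$ and then $j\to\infty$ gives

$$\nu(A)+\nu(\beta_\infty)<\infty.\qquad(6)$$

Hence $\nu$ lives on the countable set $\Omega\cup\Omega_0$, where $\Omega_0$ consists of the finite clusters. Also, $\nu$-almost surely no move of positive rate empties the system.

Next we show that $\nu$ is stationary. For local $\chi$, Dynkin's formula gives $|\nu_k(L\chi)|\le2\|\chi\|_\infty/k$. The part $L^j\chi$ of $L\chi$ due to moves with $\Delta R>-j$ is local, and $|L\chi-L^j\chi|\le2\|\chi\|_\infty\beta_j/j$. So $|\nu(L^j\chi)|\le C\|\chi\|_\infty/j$, and therefore $\nu(L\chi)=0$.

Every bounded $F$ on $\Omega\cup\Omega_0$ is a bounded pointwise limit of local functions. By (6) and dominated convergence, $\nu(LF)=0$. By truncation the same holds for $F\ge0$, provided $\sum\text{rate}\cdot|\Delta F|$ is $\nu$-integrable. The choice $F=M1_{\Omega_0}$ and (H2) give $\nu(\Omega_0)=0$. The choice $F=H1_\Omega$ then gives

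$$\nu(D_\infty)=0.\qquad(7)$$

The limit, however, has lost the vacancies far behind the tip, and these make an extra contribution. For $j\ge r$, let $E_j$ be the event that the sites $-j-r<i\le-j$ are full. Let $\eta^j$ be $\eta$ with all sites $i\le-j$ filled, and let $\zeta$ be $\eta$ with all sites $i>-j$ filled. On $E_j$, each window agrees with one of these two configurations and is full in the other. Hence $LM(\eta)=LM(\eta^j)+LM(\zeta)$.

On $E_j$ the jumps of $R$ are the same in $\eta$ and $\eta^j$, and satisfy $\Delta R\ge-j$. If also $H(\eta)\ge k>j$, then $\zeta$ has a vacancy, and (3) gives $D_k(\eta)\ge D_\infty(\eta^j)+\gamma$. If instead $H(\eta)<k$, then $f_k\ge k-C$. So for fixed $j$ and all large $k$,

$$f_k(\eta)\ge\left[D_\infty(\eta^j)+\gamma\right]1_{E_j}-C1_{E_j^c}.$$

The right side is local, so its $\nu$-mean is at most zero. It is bounded below uniformly in $j$, and for each $\eta\in\Omega$ it eventually equals $D_\infty(\eta)+\gamma$. Fatou's lemma and (7) give $0\ge\gamma$. This contradiction proves (5).

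*Step 2: a Lyapunov function.* We construct $\theta,c>0$ and $V$ with

$$C^{-1}e^{\theta H}\le V\le Ce^{\theta H},\qquad LV\le-cAV\ \text{ on }\Omega\setminus\{o\}.\qquad(8)$$

Fix $k$ as in (5). The function $\chi(\eta)=-k\,\nu_{\eta,k}(f_k)$ is bounded, and the resolvent equation gives $L\chi\le f_k-\epsilon$. Put $U=e^{\theta(H+\chi)}$. In each move, $\Delta(H+\chi)$ is at most the bounded quantity $\max(\Delta R,-k)-\Delta M+\Delta\chi$. Expanding the exponential gives, for $\theta\le1$,

$$LU/U\le\theta(-D_k+L\chi)+C\theta^2A .$$

Where $H\ge k$, (4) shows that $-D_k+L\chi\le-(D_k-k)^+-\epsilon\le-c_1A$ for some $c_1>0$. For small $\theta$ we thus have $LU\le-c_2AU$ there. Where $H<k$, the quantities $A$, $U$ and $LU$ are bounded above.

From any front with $H<k$, (H3) leads to $o$ in a bounded number of moves, along which the total rate stays bounded. So $o$ is reached within unit time with probability at least some $p>0$. The expected time $w(\eta)$ spent in $\{H<k\}$ before reaching $o$ is therefore at most $1/p$. It satisfies $Lw=-1_{H<k}$ away from $o$. Hence $V=U+C'w$ obeys (8) for large $C'$.

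*Step 3: summing over excursions.* Choose $\Lambda>1+\max_a\sum_{a'\ne a}q(a,a')$, and let each active window ring at rate $\Lambda$. A ring produces $a'$ with probability $q(a,a')/\Lambda$, where $q(a,a)$ is defined to make the total one. A *cycle* starts at $o$ and ends at the first ring which results in $o$. Let $\tau$ be its duration and $Y$ its displacement. For complex rates $q'$ near $q$ obeying (H1), and small complex $\alpha,s$, put

$$K(\eta,\eta')=\frac1{\Lambda A(\eta)+s}\sum_{\text{rings }\eta\to\eta'}q'(a,a')\,e^{\alpha\Delta M}.$$

Let $K_0$ be the restriction of $K$ to $\Omega\setminus\{o\}$, with norm $\sup_\eta V(\eta)^{-1}\sum_{\eta'}|K_0(\eta,\eta')|V(\eta')$. At $q'=q$ and $\alpha=s=0$, (8) bounds this norm by $1-c/\Lambda$.

Each row involves at most $CA$ outcomes. Each outcome has $V(\eta')\le CV(\eta)$, because $\Delta H\le2r$. The factor $A$ cancels against the denominator, so the norm changes by only $O(|q'-q|+|\alpha|+|s|)$. It therefore stays below $1-c/(2\Lambda)$ in a complex neighbourhood, where

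$$\Phi(q',\alpha,s)=K(o,o)+\sum_{m\ge0}K(o,\cdot)\,K_0^m\,K(\cdot,o)\qquad(9)$$

converges uniformly. Each term is a finite sum of holomorphic functions, so $\Phi$ is holomorphic.

For nonnegative rates, the norm bound shows that $o$ is reached from every front, and that the number of rings in a cycle has an exponential tail. Moreover $\Phi=E\,e^{\alpha Y-s\tau}$. During a cycle, neither end of the interface strays by more than $r$ sites per ring from its starting point. The renewal-reward theorem and its central limit version now give the stationary law and the limit statements, with

$$v=\frac{EY}{E\tau},\qquad\sigma^2=\frac{E(Y-v\tau)^2}{E\tau},\qquad\pi(g)=\frac{E\int_0^\tau g\,dt}{E\tau}.$$

The moments are derivatives of $\Phi$. The last numerator is the series (9) at $\alpha=s=0$, with $K(\cdot,o)$ and $K(o,o)$ replaced by the corresponding values of $g/(\Lambda A)$. All three ratios are therefore holomorphic near $q$. ∎

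*Proof of Theorem 1(a).* Both hopping rules have $r=2$, obey (H1), and have rates affine in $\mu$. For (H3), a partly filled site gains a particle by birth. An empty site receives one from its full left neighbour, which is then refilled by a birth since $n\ge2$.

For (H2) take $\varphi=u+\kappa u(1-u)$. Let $A_1$ count the partly filled sites, and $A_2$ the bonds joining a full site to an empty one. Then $A\le2A_1+A_2$. Hops conserve particles, so

$$L\sum u_i=\sum u_i(1-u_i)\ge\frac{n-1}{n^2}A_1.$$

The term $u_i(1-u_i)$ of a full or empty site can only increase. A hop across a bond counted by $A_2$ occurs at rate $n/2$ and raises two such terms by $(n-1)/n^2$ each. Hence $L\sum u_i(1-u_i)\ge A_2/2-CA_1$, and (H2) holds for small $\kappa$. Theorem 2 thus applies at every $\mu\ge0$. ∎

This verification also works with any birth rate that is positive on partly filled sites, and with unbiased on-site birth–death noise added. Pulled–pushed transitions driven by the shape of the growth term are thus smoothed out as well.

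*Proof of Theorem 1(b).* A cycle has finitely many rings on average, so $\pi(A)<\infty$. Hence $v=\pi(L(R+F))$ for every bounded $F$ on $\Omega$.

For the mirror rule take $F=e1_{\eta_R=n}$, with $e=1/(2n+4)$. No backward hop from $R$ increases $R+F$, and no convective hop enters $R$. If $\eta_R=n$, only a forward hop from $R$ increases $R+F$, and its drift is at most $(n/2)(1-e)\le n/2-1/8$. If $\eta_R<n$, forward hops from $R$ occur at rate at most $(n-1)/2$, and the site $R$ becomes full at rate at most $1+n/2$. The drift is then at most $n/2-1/4$. Thus $v_-\le n/2-1/8$.

For the original rule no convective hop leaves $R$. So $-1/2\le LR\le n/2$, with $LR=n/2$ on $G=\{\eta_R=n\}$. Let $h$ be the mean time needed to reach $G$. Outside $G$, births at $R$ have rate at least $1/2$, and hops out of $R$ have rate at most $n$. Hence $h\le C_n$ uniformly in $\mu$.

The set $G$ is left at rate at most $n$, and always for a state with $\eta_{R-1}+\eta_R\ge n$. Only a diffusive hop out of these two sites can move $R$, or lower this sum or $\eta_R$. Such hops have total rate at most $2n$. Until one occurs or $G$ is regained, convection feeds $R$ at rate at least $\mu/(2n)$. This phase therefore has mean length at most $2n^2/\mu$, and ends outside $G$ with probability at most $4n^3/\mu$.

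It follows that $Lh\le C_n'/\mu$ on $G$, whereas $Lh=-1$ elsewhere. From $\pi(Lh)=0$ we get $\pi(G^c)\le C_n'/\mu$, and so $v_+\to n/2$.

The analytic function $v_+-v_-$ is thus positive for large $\mu$, and has finitely many zeros on $[0,\infty)$. Also $v_+(0)=v_-(0)<n/2$, so $v_+$ is not constant. Being analytic, it is constant on no interval. ∎

*Proof of Theorem 1(c).* This is a selection principle of the kind proved for other models in refs. 10 and 13. For the upper bound, let $\lambda$ be the minimiser defining $v^*$. It solves $\lambda\tanh\lambda=1$, so $\lambda<1.2$ and $\sinh(\lambda/2)<2/3$.

Under either rule, the mean current of $u$ from $i$ to $i+1$ is at most $\frac12(u_i-u_{i+1})+\frac12(1+\mu)u_iu_{i+1}$. For $W=\sum e^{\lambda i}u_i$, the Cauchy–Schwarz inequality gives

$$LW\le W\cosh\lambda+\left[(1+\mu)\sinh(\lambda/2)-1\right]\sum e^{\lambda i}u_i^2.\qquad(10)$$

The bracket is negative for $\mu\le1/2$. Since $W\ge e^{\lambda R}/n$, Markov's inequality yields $v_\pm\le v^*$.

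For the lower bound let $y_j=\sum_{i\ge j}u_i$. Both rules have the following properties, with constants independent of $n$.

(i) Particles never disappear, and each hops backwards at rate at most $C_0$, where $C_0\ge1$.

(ii) If $y_j\le1/2$, then $y_j$ rises by $1/n$ at rate at least $n(y_{j-1}-y_j)/4$.

(iii) If $y_{j-1}\le\delta\le1/2$, then $y_j$ jumps by $\pm1/n$ at total rate at most $Cn$, and $Ly_j\ge\frac12(y_{j-1}-2y_j+y_{j+1})+(1-C\delta)y_j$.

Two consequences hold up to an error probability $O(1/n)$, by Chebyshev's inequality and uniformly in the state. First, *persistence*: if $y_j\ge a$ at a stopping time, then $y_j\ge\frac12ae^{-C_0t}$ throughout the following period of length $t$. This follows by counting the particles which make no backward hop.

Second, *transfer*: if $y_{j-1}\ge a$ throughout a period of length $s$, with $a,s\le1$, then $y_j$ reaches $as/(16+16C_0)$ during that period. Indeed, until it does so it rises at rate at least $na/8$ and falls at rate at most $na/16$.

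Fix $0<c<v^*$. The simple random walk of total rate one has rate function $\sup_\lambda(\lambda c-\cosh\lambda+1)<1$. By Cramér's theorem we can choose $\delta$ small, then $T$, and then $B$ large, so that with $m=\lceil c(T+1)\rceil$,

$$e^{(1-C\delta)T}\sum_{j\le0}p_T(m,j)\ge4e^{C_0}.$$

Here $p$ is the kernel of the walk killed outside $[-B,B]$. Let $X=\max\{j:y_j\ge\varepsilon\}$, and translate so that $X=0$ initially. Let $S$ be the first time at which $y_{-B-1}>\delta$.

If $S\le T$, apply persistence and transfer $m+B+1$ times, with $s=1/(m+B+1)$, and then persistence once more. This gives $y_m(T+1)\ge a_0$, where $a_0\in(0,1)$ depends on neither $n$ nor $\varepsilon$. We choose $\varepsilon=a_0$.

By (iii), the process $\sum_je^{(1-C\delta)(T-t)}p_{T-t}(m,j)\,y_j(t)$, stopped at $S$, is a submartingale. It starts at no less than $4e^{C_0}\varepsilon$, and its martingale part has variance $O(1/n)$. So if $S>T$, then $y_m(T)\ge2e^{C_0}\varepsilon$, and persistence again gives $y_m(T+1)\ge\varepsilon$.

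Thus $X$ advances by at least $m$ in time $T+1$, except with probability $O(1/n)$. By (i), it falls by at most the largest of $\lceil\varepsilon n\rceil$ Poisson variables of mean $C_0(T+1)$, whose $L^2$ norm is $O(\log n)$. Its mean advance from any front is therefore at least $m-o(1)$. The martingale law of large numbers gives $\liminf_n v_\pm\ge c$, and we let $c\uparrow v^*$. ∎

Theorem 1 allows finitely many coincidences of the two velocities. They can be excluded if births at different sites are synchronised so that the profile stays monotone. We adapt the growth mechanism of ref. 13. Take $n$ walkers on the lattice, and now let $\eta_i=nu_i$ be the number at or to the right of $i$. A walker at $i$ hops right at rate $(1+\mu u_{i+1})/2$ and left at rate $(1-\mu u_i)/2$, where $|\mu|\le1$. For each pair of ranks $k<l$, counted from the right, walker $l$ jumps onto walker $k$ at rate $1/n$.

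Such a jump adds one to every $\eta_i$ with $k\le\eta_i<l$. Each site therefore has birth rate $nu_i(1-u_i)$, as before, and eq. (2) holds exactly at every site. The range $|\mu|\le1$ is the one in which (2) preserves $0\le u\le1$. If $v(\mu)$ denotes the velocity, reflection gives $v_\pm(\mu)=v(\pm\mu)$.

**Theorem 3.** *For synchronised births and every $n\ge2$, $v$ is analytic and strictly increasing on $[-1,1]$. In particular, $v_+>v_-$ for every $0<\mu\le1$. Nevertheless $v(\mu)\to v^*$ on this whole interval as $n\to\infty$.*

*Proof.* The total rate is bounded, and $n-1$ consecutive jumps of the last walker onto the first produce a step. The mean time to reach $o$ is therefore bounded. One plus this time is a bounded function $V$ with $LV\le-cV$ away from $o$. Step 3 applies with $A$ replaced by $1$ and $M$ by $R$, and gives existence and analyticity of $v$.

Let $\mu<\mu'$, and consider corresponding profiles $\eta\le\eta'$. Use the same birth clocks for both. This preserves the order, since $x\mapsto x+1_{k\le x<l}$ is nondecreasing on the integers. Hops raise $\eta_i$ at rate $(\eta_{i-1}-\eta_i)(1+\mu u_i)/2$, and lower it at rate $(\eta_i-\eta_{i+1})(1-\mu u_i)/2$. Where $\eta_i=\eta_i'$, the primed process thus rises at least as fast and falls at most as fast. Coupling these jumps maximally, and all other hops independently, preserves the order.

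In each unit of time, the following has probability at least some $p>0$, whatever the past. First both profiles collapse to steps. If the steps coincide, the last full site of $\eta$ then empties while $\eta'$ stays put. The first of these $n$ losses occurs at the excess rate $n(\mu'-\mu)/2$, and the others have positive rates. In either case $\eta$ can now be shifted one site to the right without violating $\eta\le\eta'$. We shift it and continue. Hence $v(\mu')\ge v(\mu)+p$.

Finally, (2) gives (10) with $1+\mu$ replaced by $|\mu|$, so $v\le v^*$. Properties (i)–(iii) hold for the walkers, with $y_j=u_j$, so the lower bound carries over. ∎

In summary, the missing transition reported in ref. 3 is an exact property of the models above at every finite $n$. The interface keeps returning to a sharp step, with exponentially bounded excursions, and its velocity is a ratio of convergent series in the rates. The common plateau of the two velocities appears only as $n\to\infty$.

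Two questions remain. For independent births we have not shown that $\mu=0$ is the only coincidence, nor found the sign of $v_+-v_-$ at small $\mu$. Nor does the proof cover the literal discrete-time algorithm of ref. 3, whose saturated region keeps fluctuating, so that (H1) fails.

[1] J. D. Murray, *Mathematical Biology I*, 3rd ed. (Springer), Sec. 13.4.

[2] J. An, C. Henderson and L. Ryzhik, arXiv:2108.07861.

[3] O. Schönborn, R. C. Desai and D. Stauffer, *Nonlinear bias and the convective Fisher equation*, J. Phys. A **27**, L251 (1994).

[4] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

[5] C. Mueller, L. Mytnik and J. Quastel, Invent. Math. **184**, 405 (2011).

[6] N. Popović, M. Ptashnyk and Z. Sattar, arXiv:2410.08763.

[7] B. Derrida, arXiv:2211.07537.

[8] A. Etheridge, R. Forien, T. Hughes and S. Penington, arXiv:2604.00128.

[9] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

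[10] M. Bramson, P. Calderoni, A. De Masi, P. Ferrari, J. Lebowitz and R. H. Schonmann, J. Stat. Phys. **45**, 905 (1986).

[11] A. Sturm and J. M. Swart, arXiv:0706.4405.

[12] R. Sun, J. M. Swart and J. Yu, arXiv:1804.04342.

[13] P. Groisman, M. Jonckheere and J. Martínez, ALEA **17**, 589 (2020).

[14] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).
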